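# Exact Jet Rotational Metrics

Claude

*Autonomous unpublished manuscript*

## Abstract

Jet Rotational Metrics (JRMs) compare a jet with a regular polygon, and they improve classifiers built from N-subjettiness and energy flow polynomials (EFPs). It was left open whether one can instead compare with the closest of all symmetric jets, and whether the gain reflects information that the older observables lack. We define the exact JRM as the energy mover's distance to the set of all $C_n$-symmetric jets. It is IRC-safe, vanishes only on symmetric jets, and is computable in polynomial time for the standard angular exponents. Our main result is that it cannot be approximated within any factor from the existing features. For every $k$, there are jets with the same $k$-point energy correlators, the same N-subjettiness for every $N$, and the same IRC-safe JRMs, whose exact JRMs have an arbitrarily large ratio. We also prove that an original JRM carries information absent from N-subjettiness and low-order EFPs, using a pair of jets with 37 constituents. All results are analytic.

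## 1 Introduction

The decay that produces a jet leaves an imprint on how its energy is arranged around the jet axis. That arrangement is never perfectly symmetric, so it is natural to ask how far from symmetric it is. In chemistry, the Continuous Symmetry Measures answer this question with the distance to the nearest symmetric shape [2].

Romero and Whiteson brought this idea to jets [1]. Their Jet Rotational Metrics compare a jet with $n$ points on a circle. On the multi-prong benchmark of Ref. [5], adding 15 IRC-safe JRMs to 297 N-subjettiness [3] and EFP [4] inputs raised the accuracy from 88.94% to 90.72%. They left two issues unresolved. First, they considered a search over all $C_n$-symmetric reference jets too expensive, and cautioned that JRMs therefore do not measure symmetry. Second, a gain in accuracy does not show whether information was missing from the older inputs or was merely hard to learn.

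Distances to idealized events have a long history. The energy mover's distance (EMD) gives a common language for them [6], event isotropy uses a fixed reference [7], and SHAPER numerically fits parameterized families of references [8]. In optimal transport, Kim and Pass identified the projection onto invariant measures with the barycenter of an orbit [9], and Kashlak measured asymmetry by the distance between a distribution and its reflection [10]. Barycenters can be written as linear programs [11], and in fixed dimension they are computable in polynomial time [12].

On the question of information, EFPs of unbounded degree span the IRC-safe observables [4], and N-subjettiness has been proposed as a basis at fixed multiplicity [13]. Correlations of bounded order are known to be incomplete for periodic signals and images [14, 15], and related degeneracies occur for atomic environments [16, 17]. We borrow the classical mechanism behind such examples: the relative phase of two widely separated frequencies is invisible at low order. Those examples show that two objects can differ. To our knowledge, they neither control N-subjettiness nor rule out approximating a given observable.

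We obtain three results.

1. The search over all symmetric references can be carried out (Theorem 1). This step adapts Refs. [9–12] and defines the exact JRM.
2. An original JRM is not determined by N-subjettiness of all orders together with correlators of any fixed order (Theorem 2). However, the standard JRM with $\beta=1$ is fixed within a factor of three by two-point correlators (Proposition 3).
3. The exact JRM is not fixed within *any* factor by N-subjettiness, correlators of fixed order and the original IRC-safe JRMs taken together (Theorem 4). This is our main result. It covers all 312 IRC-safe inputs of Ref. [1].

We have run no simulations and claim no higher accuracy on the benchmark.

Sec. 2 selects the similarity measure, and Sec. 3 constructs the closest reference jet. Sec. 4 states the consequences for classification, and Sec. 5 concludes. The longer proofs are in the appendices.

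## 2 Similarity Measure

A jet $J$ has $M$ constituents with $p_T$ fractions $z_i$ and positions $x_i$. We identify the $(\eta,\phi)$ plane with $\mathbb C$, measure distances in units of the jet radius, and put the jet axis at the origin, so that $\sum z_i=1$ and $\sum z_ix_i=0$. Let $\omega=e^{2\pi\mathrm i/n}$ with $n\ge2$, and let $\omega J$ be the rotated jet. We call $J$ $C_n$-symmetric if $\omega J=J$.

With $\bar r=\sum_i z_i|x_i|$, the IRC-safe JRMs of Ref. [1] are

$$
\mathrm{JRM}_n^\beta=\min_\theta F(\theta),\qquad F(\theta)=\sum_i z_i\min_j\big|x_i-\bar r e^{\mathrm i\theta}\omega^j\big|^\beta . \tag{2.1}
$$

This nearest-neighbor measure cannot be minimized usefully over all symmetric references. A reference containing every rotated copy of every constituent gives zero for any jet. We need a measure that sees the weights of the reference, and we use

$$
\mathrm{EMD}_\beta(J,J')=\min_{f\ge0}\sum_{i,i'}f_{ii'}|x_i-x'_{i'}|^\beta,\qquad \sum_{i'}f_{ii'}=z_i,\quad\sum_if_{ii'}=z'_{i'} . \tag{2.2}
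$$

This quantity is rotation invariant and convex under mixing of jets, and its $1/\max(1,\beta)$ power is a metric [18]. If $J'$ is $C_n$-symmetric, the triangle inequality gives

$$
\mathrm{EMD}_\beta(J,\omega J)\le\chi_\beta\,\mathrm{EMD}_\beta(J,J'),\qquad \chi_\beta=\max(2,2^\beta). \tag{2.3}
$$

## 3 Constructing the Closest Reference Jet

We define the **exact JRM** by

$$
A_n^\beta(J)=\inf\{\mathrm{EMD}_\beta(J,J'):\ \omega J'=J'\}. \tag{3.1}
$$

The reference may have any number of constituents, with any positions and weights that respect the symmetry. Up to a power, $A_n^\beta$ is the distance to a fixed set. It is therefore continuous in the EMD, and hence IRC-safe [6].

For a tuple $I=(i_0,\dots,i_{n-1})$ of constituents, with repetitions allowed, let $b_i(I)$ be the fraction of entries equal to $i$. Let $y_I$ attain

$$
c_I=\min_y\frac1n\sum_{j=0}^{n-1}|x_{i_j}-\omega^jy|^\beta .
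$$

**Theorem 1.** *Let $\beta>0$.*

*(a) The exact JRM is the value of a linear program with $M$ equality constraints,*

$$
A_n^\beta=\min\Big\{\sum_I\lambda_Ic_I:\ \lambda\ge0,\ \sum_I\lambda_Ib_i(I)=z_i\ \text{for all }i\Big\}. \tag{3.2}
$$

*It is attained by a union of at most $M$ regular $n$-gons, possibly including one collapsed onto the axis. In particular, it vanishes if and only if $J$ is $C_n$-symmetric.*

*(b) $A_n^\beta=\min_\nu\frac1n\sum_j\mathrm{EMD}_\beta(\omega^jJ,\nu)$, where $\nu$ is unconstrained. For $\beta=1,2$, it can be computed to accuracy $\epsilon$ in time polynomial in $M$, $n$ and $\log(1/\epsilon)$.*

*(c) $A_2^\beta=\mathrm{EMD}_\beta(J,-J)/\chi_\beta$.*

*Proof.* (a) Given a feasible $\lambda$, send weight $\lambda_I/n$ from $x_{i_j}$ to $\omega^jy_I$ for every $I$ and $j$. This produces a symmetric jet at cost $\sum\lambda_Ic_I$. The program is feasible, using constant tuples, and it has an optimal vertex with at most $M$ nonzero entries.

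Conversely, let $w$ be an optimal dual solution, so that $\sum_iw_ib_i(I)\le c_I$ for all $I$. Put $\psi(y)=\min_i(|x_i-y|^\beta-w_i)$. The dual constraints say that $\sum_j\psi(\omega^jy)\ge0$ for all $y$. Hence $\psi$ has nonnegative mean on every symmetric $J'$. Since $|x_i-y|^\beta\ge w_i+\psi(y)$, every transport from $J$ to $J'$ costs at least $\sum z_iw_i$, which is the value of Eq. (3.2).

(b) For symmetric $\nu$ the $n$ terms are equal, so the minimum is at most $A_n^\beta$. For general $\nu$, let $\bar\nu$ be the average of its rotations. Convexity gives $\mathrm{EMD}_\beta(J,\bar\nu)\le\frac1n\sum_j\mathrm{EMD}_\beta(\omega^jJ,\nu)$, which proves the identity.

The right-hand side is a barycenter problem for $n$ planar measures with $M$ atoms each. Altschuler and Boix-Adserà solve this problem to additive accuracy $\epsilon$ in the stated time. Their Theorem 1.1 treats $\beta=2$, and their extension to geometric medians treats $\beta=1$ [12].

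(c) The lower bound is Eq. (2.3). For the upper bound, use an optimal plan from $J$ to $-J$ as $\lambda$, and note that $c_{(i,i')}=|x_i+x_{i'}|^\beta/\chi_\beta$. ∎

For example, two prongs with fractions $z\le\frac12$ and $1-z$ at separation $\Delta$ have $A_2^1=2z(1-2z)\Delta$. This vanishes both for an even split and in the soft limit.

## 4 Jet Classification

We now ask what a classifier can learn from the older features, however large the network and the training set.

A **$k$-point correlator** is any observable

$$
\sum_{i_1,\dots,i_k}z_{i_1}\cdots z_{i_k}\,\Phi(x_{i_1},\dots,x_{i_k}),
$$

where $\Phi$ is an arbitrary function invariant under a common rotation about the jet axis. This class includes all lower-order correlators, and all IRC-safe EFPs with at most $k$ vertices, for any angular exponent and any number of edges. The EFPs of Ref. [1] are connected and have at most five edges, so $k=6$ covers them.

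**N-subjettiness** is $\tau_N^\beta=\sum_iz_i\operatorname{dist}(x_i,Y)^\beta$, where $Y$ is a set of $N$ axes. We consider *minimizing* axes and two kinds of exclusive $k_T$ axes. The $k_T$ algorithm merges the pair with the smallest $\min(z,z')|x-x'|$ until $N$ objects remain. The merged object is placed either at the weighted *centroid* or on the harder member, called *winner-take-all* (WTA). Ties are broken uniformly at random, and equality of the resulting values means equality of their joint distribution.

### 4.1 Information in the Original JRMs

**Theorem 2.** *For all $n,k\ge2$, there are two jets with $3nk+1$ constituents that have*

- *the same $k$-point correlators;*
- *the same $\tau_N^\beta$ for all $N$ and $\beta=\frac12,1,2$, with minimizing or WTA axes;*
- *different values of $\mathrm{JRM}_n^2$.*

The proof is in Appendix B. For $n=2$ and $k=6$ the jets have 37 constituents, fewer than the benchmark's mean of 82 [5]. With these axes, a single JRM is therefore not a function of the 297 older inputs. The new information is limited, however, in the following sense.

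**Proposition 3.** *Jets with the same two-point correlators have values of $\mathrm{JRM}_n^1$ within a factor of three of each other.*

*Proof.* We use the standard clustering argument of centering on a random data point. Let $G=\sum_iz_iF(\arg x_i)$, averaging $F$ over $\theta$ if $x_i=0$. The radius $\bar r$ is a one-point correlator, and once it is fixed, $G$ is a two-point correlator. Clearly $G\ge\mathrm{JRM}_n^1$.

Let $d_i$ be the distance from $x_i$ to the nearest vertex of the optimal polygon. The point $\bar re^{\mathrm i\arg x_i}$ is a closest point of the circle to $x_i$, so it lies within $2d_i$ of that vertex. Rotating the vertex onto this point moves every vertex by at most $2d_i$. Thus $F(\arg x_i)\le\mathrm{JRM}_n^1+2d_i$, and summing with weights $z_i$ gives $G\le3\,\mathrm{JRM}_n^1$. ∎

### 4.2 Information in the Exact JRMs

No such statement holds for the exact JRM, at any order.

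**Theorem 4.** *Fix $n,k\ge2$, a finite set $B$ of positive exponents, a finite set $\mathcal N$ of integers at least 2, and $C>0$. There are two jets $J_\pm$ that have*

1. *the same $k$-point correlators;*
2. *the same $\tau_N^\beta$ for all $N\ge1$ and $\beta\in B$, for each of the three kinds of axes;*
3. *the same $\mathrm{JRM}_{n'}^\beta$ for all $n'\in\mathcal N$ and $\beta\in B$;*

*and yet, for every $\beta\in B$,*

$$
A_n^\beta(J_+)>C\,A_n^\beta(J_-)>0 .
$$

The proof is in Appendix C. It stores a pattern of amplitudes in small clusters on a ring. The correlators see only low-order autocorrelations of the pattern. N-subjettiness sees only the unordered list of amplitudes, and the JRMs see nothing. The exact JRM sees the $\ell^1$ norm of the asymmetric part of the pattern, which can be changed while everything else is held fixed.

Taking $k=6$, $B=\{\frac12,1,2\}$ and $\mathcal N=\{2,3,4,6,8\}$ covers all 312 IRC-safe inputs of Ref. [1]. Consider two equally likely classes made of random rotations of $J_+$ and of $J_-$. Every classifier using those inputs has an accuracy of exactly 50%, while one cut on $A_n^\beta$ has an accuracy of 100%.

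Two natural strengthenings of Theorem 4 are false.

First, $J_-$ cannot be exactly symmetric while $J_+$ is not. The two-point correlator with $\Phi(x,x')=e^{-|x-x'|^2}-e^{-|x-\omega x'|^2}$ is half the squared Gaussian-kernel distance between $J$ and $\omega J$, so it vanishes exactly on symmetric jets.

Second, the absolute gap in $A_n^1$ must shrink as $k$ grows. Let $J_k$ consist of $k$ equally weighted constituents drawn independently with probabilities $z_i$, keeping the axis fixed. Then $\mathbb E\,A_n^1(J_k)$ is a $k$-point correlator. It differs from $A_n^1(J)$ by at most $\mathbb E\,\mathrm{EMD}_1(J,J_k)$, which tends to zero uniformly over jets in the unit disk [19].

## 5 Conclusions

The distance from a jet to the closest symmetric jet is a well-defined, IRC-safe observable. It is a linear program in general and a single EMD for $n=2$. It also differs in kind from the original JRM. Two-point correlators fix the standard JRM within a factor of three, whereas fixed-order correlators, all N-subjettiness variables and the IRC-safe JRMs together leave the exact JRM undetermined by an arbitrary factor.

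These are worst-case statements. The jets of Theorem 4 have very many constituents and very small asymmetries, and we have not treated the IRC-unsafe JRMs. How much the exact JRMs add on simulated or measured jets remains to be tested.

## A Further Discussion of Correlators and Axes

**Lemma A.1.** *Let two jets have weights $z_\pm(x)$, possibly zero, on a common finite set invariant under $\zeta=e^{2\pi\mathrm i/L}$. Suppose that*

$$
\sum_{v\in\mathbb Z_L}\prod_{l=1}^kz_\pm(\zeta^vx_l)
$$

*is independent of the sign for all $x_1,\dots,x_k$. Then the jets have the same $k$-point correlators.*

*Proof.* Average the defining sum over the $L$ rotations, which leave $\Phi$ unchanged. ∎

**Lemma A.2.** *Let $\beta\le1$. Suppose that one constituent assigned to a minimizing axis outweighs all others assigned to it combined. Then the axis lies on that constituent.*

*Proof.* The function $|x-y|^\beta$ is a metric. Moving the axis a distance $d$ onto the constituent saves $d^\beta$ times its weight, and costs at most $d^\beta$ times the remaining weight. ∎

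**Lemma A.3.** *Fix $\beta>0$, a finite set $K$ of weighted points, and $w_0>0$. Replace each point by a cluster of the same total weight, lying within distance $\gamma$ of it, whose constituents have weights at least $w_0$. The following hold uniformly for small $\gamma$.*

*(a) All $k_T$ merges within clusters precede all other merges. For $N\ge|K|$ and each kind of axes, $\tau_N^\beta$ depends only on the unordered list of clusters up to congruence.*

*(b) For $N<|K|$, the minimizing axes are separated by a distance bounded away from zero. If $\beta>1$, all constituents of a cluster have the same nearest axis.*

*Proof.* (a) The $k_T$ distances are $O(\gamma)$ within a cluster and bounded below between clusters. Until $|K|$ objects remain, the merging therefore depends only on the internal geometry of the clusters, and each constituent's nearest axis is in its own cluster.

For minimizing axes, placing axes on $K$ costs $O(\gamma^\beta)$. Every constituent is thus within $O(\gamma)$ of an optimal axis, and no axis serves two clusters. So $\tau_N^\beta$ is the minimum, over allocations of the axes to clusters, of the sum of the clusters' own N-subjettiness values.

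(b) Minimizing axes lie in the convex hull of the jet, and their limits as $\gamma\to0$ are minimizing axes for $K$. These limiting axes are distinct, because a duplicate could be moved to an uncovered point.

Now let $\beta>1$, and suppose a point $x\in K$ has two nearest limiting axes, one of them $y$. Then $x\ne y$, and $y$ minimizes the differentiable cost of its cell both with and without $x$. This forces $\nabla_y|x-y|^\beta=0$, a contradiction. Each point of $K$ therefore has a unique nearest axis, and the claim follows by compactness. ∎

## B Proof of Theorem 2

We use unnormalized weights with equal totals. Let $\delta=\pi/(2nk)$, and take rays at angles $\varphi_s=2\delta s$ for $s\in\mathbb Z_{2nk}$. Both jets contain

- a constituent of weight 1 at the origin;
- an outer ring at radius 1, with weights $\varepsilon(1+\alpha\cos n\varphi_s)$;
- an inner ring at radius $\gamma$, with weights $\varepsilon(1\pm(-1)^s)/2$.

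Fix $\varepsilon<1/(3nk)$, then a small $\alpha>0$, then a small $\gamma$. Each jet has $3nk+1$ constituents and is $C_n$-symmetric, so it is centered.

**Correlators.** Expand the product in Lemma A.1 with $L=2nk$. The terms that depend on the sign contain an odd number of factors $(-1)^s$ and at most $k-1$ cosines. Their frequencies are $nk+nb$ with $|b|\le k-1$. These are nonzero modulo $2nk$, so the terms sum to zero.

**N-subjettiness.** Treat the origin and the inner ring as one cluster, and each outer constituent as its own cluster. The central clusters of the two jets are congruent, so Lemma A.3(a) handles $N\ge2nk+1$. For smaller $N$ there are three cases.

- For minimizing axes with $\beta\le1$, one axis is at the origin by Lemma A.2, and the others stay away from it by Lemma A.3(b). The inner ring contributes $nk\varepsilon\gamma^\beta$ in both jets.
- For WTA axes, the origin is always an axis and the others lie on the outer ring. The same conclusion follows.
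- For minimizing axes with $\beta=2$, the central cluster is not split. It enters only through its weight, centroid and second moment, which agree.

**The JRM.** Expanding Eq. (2.1) gives $\mathrm{JRM}_n^2=\sum z_i|x_i|^2+\bar r^2-2\bar rT$, where

$$
T=\max_\theta\sum_iz_i\max_j\operatorname{Re}\big(x_ie^{-\mathrm i\theta}\omega^{-j}\big).
$$

Only $T$ can differ between the jets. The constituents nearest to one vertex form a window $W$ of $2k$ consecutive rays, and every window defines an admissible assignment. By symmetry, $T=n\max_W|V_W|$, where $V_W=\sum_{i\in W}z_ix_i$.

The center $\vartheta$ of a window is an odd multiple of $\delta$. Put $D_p=\sin(p\pi/n)/\sin(p\delta)$. Summing geometric series, the outer ring contributes

$$
\varepsilon e^{\mathrm i\vartheta}\big[D_1+\alpha(P\cos n\vartheta-\mathrm iQ\sin n\vartheta)\big],\qquad P=\frac{D_{n-1}+D_{n+1}}2,\quad Q=\frac{D_{n-1}-D_{n+1}}2 .
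$$

Since $\sin((n\pm1)\pi/n)=\mp\sin(\pi/n)$ and $(n+1)\delta<\pi/2$, both $P$ and $Q$ are positive. For small $\alpha$, the modulus is largest exactly when $\vartheta\equiv\pm\delta$ modulo $2\pi/n$. For small $\gamma$, no other window competes. Both jets are mirror symmetric, so we may take $\vartheta=\delta$.

The outer contribution then has an argument strictly between $0$ and $\delta$. The inner contribution has the same nonzero modulus in both jets, with argument $0$ in one and $2\delta$ in the other. The first is better aligned with the outer contribution, so the values of $T$ differ. ∎

## C Proof of Theorem 4

### C.1 Two functions with the same autocorrelations

Choose $\ell\ge k$ with $\ell\equiv1\pmod4$. For $\sigma=\pm1$, set

$$
u_\sigma(\theta)=\cos\theta+\frac\sigma\ell\cos\ell\theta .
$$

For odd $\ell$ we have $|\cos\ell\theta|\le\ell|\cos\theta|$, so $u_\sigma$ never has the opposite sign to $\cos\theta$. Therefore

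$$
\frac1{2\pi}\int_0^{2\pi}|u_\sigma|\,d\theta=\frac2\pi\Big(1+\frac\sigma{\ell^2}\Big).
$$

Choose distinct primes $L_1,\dots,L_d>\max(k\ell,n)$. By convergence of Riemann sums, we can take them so large that the sums of $|u_+|$ and $|u_-|$ over the angles $2\pi v/L_t$ have ratio at least $1+\ell^{-2}$. Put $L=L_1\cdots L_d$, and define on $\mathbb Z_L$

$$
f_\sigma(v)=\prod_{t=1}^du_\sigma(2\pi v/L_t).
$$

By the Chinese remainder theorem, sums over $\mathbb Z_L$ factorize over the primes. Hence

$$
\|f_+\|_1\ge(1+\ell^{-2})^d\,\|f_-\|_1>0 . \tag{C.1}
$$

Moreover, for $k'\le k$ and any shifts $v_l$ and signs $\sigma_l$,

$$
\sum_{v\in\mathbb Z_L}\prod_{l=1}^{k'}f_{\sigma_l}(v_l+v)=\sum_{v\in\mathbb Z_L}\prod_{l=1}^{k'}f_{-\sigma_l}(v_l+v). \tag{C.2}
$$

To see this, expand the factor belonging to $L_t$. A term with an odd number of factors $\cos\ell\theta$ has frequencies $b+b'\ell$, with $b'$ odd and $|b|\le k-1<\ell$. These are nonzero and smaller than $L_t$ in magnitude, so the term sums to zero. All other terms are even in the signs.

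Fix $d$ so that $2(1+\ell^{-2})^d>C\chi_\beta$ for all $\beta\in B$.

### C.2 The jets

Take $m=n(n+1)L$ equally spaced rays. Since $n$ and $L$ are coprime, we can label them by $s=(v,j,c)\in\mathbb Z_L\times\mathbb Z_n\times\{0,\dots,n\}$, with angles

$$
\varphi_s=2\pi\Big(\frac vL+\frac jn+\frac cm\Big).
$$

Rotation by $2\pi/L$ shifts only $v$, and rotation by $2\pi/n$ shifts only $j$. Define the amplitudes

$$
a_\pm(v,j,c)=\begin{cases}f_\mp(v),&c=0,\\ f_\pm(v),&c\ge1,\ j=0,\\0,&\text{otherwise.}\end{cases}
$$

Each of $a_+$ and $a_-$ consists of $n$ copies of $f_+$, $n$ copies of $f_-$, and zeros. They therefore have the same unordered list of values.

Choose $\rho_*>0$ such that $m(3\rho_*)^\beta<\sin^\beta(\pi/m)$ for all $\beta\in B$. Choose $h<\rho_*\sin(\pi/m)$ such that $\Lambda=1+(1-\rho_*)/h$ is an integer. The *skeleton* $K$ consists of

- a constituent of weight 1 at the origin;
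- rings $\mu=1,\dots,\Lambda$, where ring $\mu$ has a constituent of weight $\varepsilon^\mu$ on every ray, at radius $1-(\mu-1)h$.

The last ring has radius $\rho_*$. For any amplitudes $a$, the jet $J(a)$ consists of $K$ and $q$ *satellites* on each ray $s$, with radii and weights

$$
\rho_l=\rho_*-\frac{l\gamma}q,\qquad w(1+a_sp_l),\qquad l=1,\dots,q,
$$

where $w=\varepsilon^{\Lambda+1}/q$ and $p\in\mathbb R^q$. A *cluster* is a point of $K$ together with its satellites, if it lies on the last ring, or that point alone otherwise. We set $J_\pm=J(a_\pm)$. The total weight will not depend on $a$, so we leave the weights unnormalized.

Call a function $g$ on the plane *hidden* if $\sum_lp_l\,g(\rho_le^{\mathrm i\varphi_s})=0$ for every ray $s$. The weighted sum of a hidden function over any cluster is independent of $a$. We require the following functions to be hidden, for each $\beta\in B$.

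- **(H1)** The functions $1$ and $|x|$.
- **(H2)** $\operatorname{dist}(x,Y)^\beta$, where $Y$ is any nonempty subset of $K$, or any possible set of $N<|K|$ $k_T$ axes of $J(0)$.
- **(H3)** If $\beta>1$, the function $|x-y|^\beta$ and its two $y$-derivatives at $y=y_S$. Here $S$ is any nonempty union of clusters, and $y_S$ is its minimizing single axis in $J(0)$.
- **(H4)** For each $n'\in\mathcal N$, the function $\min_j|x-\bar re^{\mathrm i\theta+2\pi\mathrm ij/n'}|^\beta$ and its $\theta$-derivative, at each angle that minimizes Eq. (2.1) for $J(0)$.

None of these functions depends on $p$. Their number is bounded by a constant $H$ depending only on $m$, $\Lambda$, $B$ and $\mathcal N$. For (H2), this is because the $k_T$ axes are determined by a partition of the clusters and, for WTA, a winner in each part. For (H4), the bound is shown in Sec. C.5.

We fix the remaining parameters in the following order.

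1. Set $q=mH+1$.
2. Take $\varepsilon$ small, and then $\gamma<\rho_*/2$ small. The thresholds needed below are uniform over satellite weights in $[w/2,3w/2]$.
3. Choose $p\ne0$ satisfying the at most $mH$ homogeneous linear conditions (H1)–(H4).
4. Scale $p$ to be small, in particular so that $|a_sp_l|\le\frac12$ for $a=a_\pm$.

By (H1), the weight and centroid of every cluster are independent of $a$, and so is $\bar r$. Every $J(a)$ is therefore centered.

### C.3 Correlators

Along an orbit of the rotation by $2\pi/L$, each weight is either constant or an affine function of a translate of $f_+$ or $f_-$. Passing from $J_+$ to $J_-$ exchanges $f_+$ and $f_-$. Expanding the product in Lemma A.1 and applying Eq. (C.2) proves item 1.

### C.4 N-subjettiness

The cluster on ray $s$ is determined up to congruence by $a_s$. The two lists of amplitudes agree, so Lemma A.3(a) proves item 2 for $N\ge|K|$. For $N<|K|$, we show that $\tau_N^\beta(J(a))=\tau_N^\beta(J(0))$.

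**$k_T$ axes.** The clusters are merged first. The resulting objects do not depend on $a$. For centroids this follows from (H1), and for WTA it holds because each point of $K$ outweighs its satellites. The axes are therefore those of $J(0)$, and (H2) gives the claim.¹

**Minimizing axes, $\beta>1$.** By Lemma A.3(b), $\tau_N^\beta$ is a minimum over partitions into unions $S$ of whole clusters. The cost of $S$ is a convex function of its axis. By (H3), its value and gradient at $y_S$ do not depend on $a$. Thus $y_S$ remains a minimizer, with the same cost.

**Minimizing axes, $\beta\le1$.** We show that every optimal $Y$, for $J(a)$ or for $J(0)$, has one of two properties: either $Y\subset K$, or all satellites are nearest to an axis at the origin. In either case (H2) makes the cost of $Y$ independent of $a$. Evaluating each jet on the optimal axes of the other then proves equality.

First let $N\le m+1$. By Lemma A.2, one axis is at the origin. Suppose another axis $y$ has $|y|\le3\rho_*$. Removing it raises the cost by at most $(m\varepsilon+O(\varepsilon^2))(3\rho_*)^\beta$.

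At most $m-1$ axes then remain away from the origin. The $m$ open disks of radius $\sin(\pi/m)$ around the points of ring 1 are disjoint and exclude the origin, so one of them contains no axis. Placing $y$ at its center saves at least $\varepsilon\sin^\beta(\pi/m)$. For small $\varepsilon$, the choice of $\rho_*$ makes this a net gain, contradicting optimality. Every other axis thus has $|y|>3\rho_*$, and all satellites are nearest to the origin.

Next let $N=1+\mu m+t$, with $1\le\mu<\Lambda$ and $1\le t\le m$. Let $K_\mu$ consist of the origin and the first $\mu$ rings. Each point of ring $\mu+1$ is at distance exactly $h$ from $K_\mu$. Placing axes on $K_\mu$ and on $t$ points of ring $\mu+1$ shows that

$$
\tau_N^\beta\le(m-t)\varepsilon^{\mu+1}h^\beta+O(\varepsilon^{\mu+2}). \tag{C.3}
$$

Every point of $K_\mu$ has weight at least $\varepsilon^\mu$, so it has an optimal axis within $O(\varepsilon^{1/\beta})$. These axes are distinct, and each point outweighs the rest of its cell. By Lemma A.2, $K_\mu\subset Y$.

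The points of ring $\mu+1$ are more than $2h$ apart. Each of the other $t$ axes is therefore closer than $h$ to at most one of them. By Eq. (C.3), each of these axes must be that close to a different point of the ring. That point outweighs the rest of the cell, whose weight is $O(\varepsilon^{\mu+2})$. Lemma A.2 now gives $Y\subset K$. This completes item 2.

¹ Four-momentum recombination is also covered for $N<|K|$, which includes the range $N\le45$ of Ref. [1] when $k=6$. One only needs to hide the four components of the momentum per unit $p_T$ as well.

### C.5 The original JRMs

Fix $n'\in\mathcal N$ and $\beta\in B$, and let $F_a$ be the function in Eq. (2.1) for $J(a)$. The central constituent contributes a constant. All other constituents lie on the $m$ rays, at radii of at least $\rho_*/2$, while $\bar r=O(\varepsilon)$.

The function $F_0$ is smooth except where a ray is equidistant from two vertices. This happens at most $m$ times per period $2\pi/n'$. At each such angle the derivative jumps strictly downward, so the angle is not a minimum.

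Between these angles, consider a constituent at radius $\rho$ and angle $u$ from its nearest vertex. Per unit weight, it contributes to $F_0''$

$$
\frac{d^2}{du^2}\big(\rho^2+\bar r^2-2\rho\bar r\cos u\big)^{\beta/2}=\beta\bar r\rho^{\beta-1}\big[\cos u+O(\bar r/\rho)\big].
$$

In $J(0)$, all rays carry the same weight at a given radius. The average of $\cos u$ over the rays is at least $\frac12$. For $n'\ge3$ this holds because $|u|\le\pi/3$. For $n'=2$ it holds because $\cos u=|\cos(\varphi_s-\theta)|\ge\cos^2(\varphi_s-\theta)$.

For small $\varepsilon$, it follows that $F_0''>0$ on every smooth arc. The set $\Theta$ of minimizers therefore has at most $m$ points per period, as claimed in Sec. C.2. It also follows that

$$
F_0(\theta)-\min F_0\ge c_0\operatorname{dist}(\theta,\Theta)^2
$$

for some $c_0>0$.

The difference $F_a-F_0$ is linear in $p$, bounded, and smooth near $\Theta$. By (H4), it vanishes on $\Theta$ together with its derivative. Once $p$ is scaled down, $|F_a-F_0|\le c_0\operatorname{dist}(\theta,\Theta)^2$ everywhere. Hence $\min F_a=\min F_0$, which proves item 3.

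### C.6 The exact JRMs

Consider one cluster of the last ring as a complete graph with edge costs $|x-x'|^\beta$. Give satellite $l$ the supply $p_l$, and give the point of $K$ supply zero. The supplies sum to zero by (H1). Let $\|p\|_\beta>0$ be the minimum cost of a flow with these supplies. We claim that, for the finitely many amplitudes used below and small $p$,

$$
\mathrm{EMD}_\beta\big(J(a),J(a')\big)=w\|p\|_\beta\sum_s|a_s-a'_s| . \tag{C.4}
$$

For the upper bound, run the optimal flow in cluster $s$, multiplied by $w(a_s-a_s')$ and reversed if this factor is negative. Leave all remaining weight in place. This is a valid transport plan once $p$ is small enough that no constituent sends out more than its weight.

For the lower bound, flow duality gives a potential $\psi$ on the cluster with $|\psi(x)-\psi(x')|\le|x-x'|^\beta$ and $\sum_lp_l\psi_l=\|p\|_\beta$. Normalize it to vanish at the point of $K$, so that $|\psi|\le\gamma^\beta$. Use $\operatorname{sign}(a_s-a'_s)\,\psi$ on cluster $s$, and zero on all other constituents. For small $\gamma$, the same inequality also holds between different clusters. Summing it against any transport plan gives the lower bound.

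Let $a^0$ equal $a_-$ on the rays with $c=0$, and vanish elsewhere. It is independent of $j$, so $J(a^0)$ is $C_n$-symmetric. Eq. (C.4) gives

$$
A_n^\beta(J_-)\le w\|p\|_\beta\,n\|f_-\|_1 .
$$

Rotating $J_+$ by $\omega$ moves the $n$ copies of $f_+$ from $j=0$ to $j=1$ and changes nothing else. Eqs. (2.3) and (C.4) give

$$
A_n^\beta(J_+)\ge\frac{w\|p\|_\beta}{\chi_\beta}\,2n\|f_+\|_1 .
$$

Finally, $J_-$ is not symmetric, so $A_n^\beta(J_-)>0$ by Theorem 1. With Eq. (C.1),

$$
\frac{A_n^\beta(J_+)}{A_n^\beta(J_-)}\ge\frac2{\chi_\beta}\,(1+\ell^{-2})^d>C .
$$

This proves Theorem 4. ∎
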